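# Minimax Optimal Regression on Latent Position Graphs via Laplacian Eigenmaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a smooth regression function can be estimated when the covariates are hidden and only a noisy neighborhood graph is observed. The $N$ nodes have latent positions on an unknown $d$-dimensional manifold. Nodes within distance $r$ are joined at random, so that degrees are of order $k$, and $n$ nodes carry noisy responses. For Hölder smoothness $s$ with $2s+d>2$, every small $r$ and every $k\ge C\log N$, the minimax mean squared error is of order
$$n^{-2s/(2s+d)}+(r^2/k)^{\min(s,1)}.$$
The rate is attained by piecewise polynomial regression on a bounded number of Laplacian eigenvectors. This procedure needs no knowledge of the manifold, the design density, the link function or the radius. Laplacian smoothing, by contrast, has worst-case error at least of order $r^2$ for every tuning.

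## 1 Introduction

Let $X_1,\dots,X_N$ be independent draws from a distribution $P$ on a $d$-dimensional manifold $\mathcal X\subset\mathbb R^D$. These points are not observed. We observe a graph with adjacency matrix $A$. Given the $X_i$, its edges are independent, with
$$\mathbb P(A_{ij}=1\mid X_1,\dots,X_N)=w_{ij}:=\alpha\,K\Big(X_i,X_j,\frac{X_i-X_j}{r}\Big).\tag{1}$$
Here $K$ is a link function, $r$ is the connection radius, and $\alpha\in(0,1]$ thins the edges. Degrees are of order
$$k:=\alpha Nr^d .$$
We also observe responses
$$Y_i=f_0(X_i)+\varepsilon_i,\qquad i\in\mathcal I,\tag{2}$$
where $\mathcal I$ is a uniformly random set of $n\le N$ nodes and the $\varepsilon_i$ are independent $N(0,1)$. The set $\mathcal I$, the noise, and the pair (positions, graph) are independent. The goal is to estimate $f_0(X_i)$ at every node, under the loss $\|\hat f-f_0\|_N^2=N^{-1}\sum_i(\hat f_i-f_0(X_i))^2$.

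Green, Balakrishnan and Tibshirani (2021a) proved that Laplacian smoothing on a neighborhood graph is minimax optimal over first-order Sobolev balls in dimension less than four. Among the attractions of the method, they note that it needs only a graph and that it extends to partially labeled data. These are the situations in which graph methods are indispensable. A social or citation network comes with no coordinates, its edges are noisy, and its radius is not ours to choose. Model (1) is a standard description of such networks (Hoff et al., 2002). Existing theory approaches it from three sides.

- *Fixed graphs.* Smoothness is defined by the graph itself, and minimax rates are known for the resulting classes of vectors (Sadhanala et al., 2016; Kirichenko and van Zanten, 2018). This does not say how much of the smoothness of a function $f_0$ survives in the graph.

- *Graphs built from observed covariates.* Laplacian methods attain or approach the classical rates over continuum classes, including higher-order ones (Green et al., 2021a,b; Rosa and Rousseau, 2024; see also García Trillos et al., 2022). The weights are noiseless, and the analyst tunes $r$.

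- *Latent position graphs.* Tang et al. (2013) proved consistency for node classification. Rubin-Delanchy (2020) suggested that spectral embedding followed by regression might approach the rate $n^{-2s/(2s+d)}$. The closest work is that of Gjorgjevski et al. (2024), who treat $s\le1$. They show that averaging over neighbors attains the classical rate when $r$ is near the optimal bandwidth. For $\alpha=1$, they show that plugging in estimated distances attains it in certain other ranges of $r$.

A related literature recovers latent distances when the link is a function of distance (Giraud et al., 2023; Huang et al., 2025, 2026). Chen et al. (2026) study graph neural networks with observed node features. To our knowledge, the minimax rate in (1)–(2) has not been determined. We therefore ask:

> How much accuracy is lost when the covariates are replaced by a sparse, noisy graph, and does a Laplacian method lose no more than it must?

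## 2 Summary of Results

**The Cost of Hiding the Design.** Theorems 1 and 2 show that the minimax risk over a Hölder ball of order $s$ is of order
$$n^{-2s/(2s+d)}+\Big(\frac{r^2}{k}\Big)^{s\wedge1},\tag{3}$$
with no logarithmic gap. This holds simultaneously for all numbers of labels, all radii from the connectivity scale up to a constant, and all degrees down to order $\log N$. Hence the graph is as useful as the covariates, in rate, **if and only if**
$$k\gtrsim r^2\,n^{2(s\vee1)/(2s+d)}.$$

| Setting ($s\ge1$) | Error |
|---|---|
| Covariates observed (classical) | $n^{-2s/(2s+d)}$ |
| Graph only, $r$ a small constant | $n^{-2s/(2s+d)}+1/k$ |
| Graph only, $k\asymp\log N$ | $n^{-2s/(2s+d)}+r^2/\log N$ |
| Graph only, $\alpha=1$ | $n^{-2s/(2s+d)}+r^{2-d}/N$ |
| Laplacian smoothing, $n=N$, any tuning | at least of order $r^2$ |

*Table 1. The first four rows are minimax rates. Rows two to four are special cases of (3), and the last row is Proposition 1.*

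The upper bound comes from a structural result, Theorem 3. A bounded number of Laplacian eigenvectors form a smooth coordinate system for the latent space, up to an error of order $r/\sqrt k$ when $d\ge3$. When $d\le2$ there is an additional, nearly parametric, term.

**Future Directions.** We assume a manifold without boundary, a smooth density and link, and $k\gtrsim\log N$. We treat Hölder rather than Sobolev classes. Our upper bound omits the case $d=1$, $s\le1/2$. We do not know the rate outside these conditions.

**Notation.** We write $|\cdot|$ for the Euclidean norm, $\langle u,v\rangle_N=N^{-1}u^\top v$, and $\|\cdot\|$ for the operator norm of a matrix. A function $g$ on $\mathcal X$ also denotes the vector $(g(X_i))_{i\le N}$. The relations $\lesssim$ and $\asymp$ hide constants that never depend on $n,N,r,\alpha$ or $f_0$.

## 3 Background

**Latent Position Graphs.** We assume the following.

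- **(P1)** $\mathcal X$ is a compact, connected, $C^\infty$ submanifold of $\mathbb R^D$ without boundary, of dimension $d\ge1$.
- **(P2)** $P$ has a strictly positive $C^\infty$ density $p$ with respect to volume.
- **(K1)** $K:(\mathbb R^D)^3\to[0,1/2]$ is $C^\infty$, with bounded derivatives of each order. It satisfies $K(x,y,z)=K(y,x,-z)$, vanishes for $|z|\ge1$, and has $K(x,x,0)>0$ for $x\in\mathcal X$.

The link need not be radial or monotone. Thus (K1) allows anisotropy and smooth degree heterogeneity.

**Graph Laplacians.** With $e_1,\dots,e_N$ the standard basis, put
$$L=\frac1{kr^2}\sum_{i<j}A_{ij}(e_i-e_j)(e_i-e_j)^\top .$$
Let $0=\lambda_1\le\dots\le\lambda_N$ be its eigenvalues, with eigenvectors $v_1,\dots,v_N$ orthonormal for $\langle\cdot,\cdot\rangle_N$. The eigenvectors do not depend on the factor $kr^2$, so they can be computed from $A$ alone.

**Hölder Classes.** Let $\ell=\lceil s\rceil-1$. The ball $C^s(M)$ consists of the functions on $\mathbb R^D$ whose derivatives up to order $\ell$ are bounded by $M$, and whose derivatives of order $\ell$ are $(s-\ell)$-Hölder with constant $M$. With observed covariates, the benchmark rate is $n^{-2s/(2s+d)}$ (Stone, 1982). We write $H^j$ for the $L^2$ Sobolev spaces on $\mathcal X$.

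## 4 Minimax Optimality of Eigenmap Regression

**The Estimator.** The procedure uses only $s$ and a fixed integer $J$.

1. *Embed.* Put $v(i)=(v_1(i),\dots,v_J(i))$, the Laplacian eigenmap of Belkin and Niyogi (2003). Let $Z_i=\Theta(v(i))\in(0,1)^J$, where $\Theta$ applies $x\mapsto\frac12+\frac1\pi\arctan x$ to each coordinate.

2. *Partition.* Among finite partitions $\mathcal P$ of $[0,1)^J$ into dyadic cubes, let $\hat{\mathcal P}$ minimize
$$\mathcal C(\mathcal P)=\frac1N\sum_{i=1}^N\big(\text{side of the cube containing }Z_i\big)^{2s}+\frac{|\mathcal P|}{n}.$$
This is solved by tree pruning, as in dyadic CART (Donoho, 1997).

3. *Fit.* Let $\mathcal S\subset\mathbb R^N$ consist of the vectors $(q(Z_i))_i$, where $q$ is a polynomial of degree less than $s$ on each cube of $\hat{\mathcal P}$. Let $H^{(i)}$ be the orthogonal projection in $\mathbb R^{\mathcal I\cup\{i\}}$ onto the restriction of $\mathcal S$. Set $\hat f_i=\sum_{j\in\mathcal I}H^{(i)}_{ij}Y_j$.

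At a labeled node, Step 3 is least squares. At an unlabeled node, it is least squares with the response zero imputed there, in the spirit of Forster and Warmuth (2002).

**Estimation Error.** Our results hold in the following range.

- **(R1)** $r\le c_0$ and $k\ge C_0\log N$, where $N\ge2$.

**Theorem 1.** *Assume (P1), (P2), (K1). There is $J_0=J_0(\mathcal X,P,K)$ with the following property. Let $J\ge J_0$, $M>0$ and $s>0$ with $2s+d>2$. There are constants $c_0,C_0,C>0$ such that, under (R1) and for all $1\le n\le N$,*
$$\sup_{f_0\in C^s(M)}\mathbb E\|\hat f-f_0\|_N^2\le C\Big[n^{-2s/(2s+d)}+(r^2/k)^{s\wedge1}\Big].$$

**Theorem 2.** *Assume (P1), (P2), (K1), and let $s,M>0$. There are constants $c_0,C_0,c>0$ such that, under (R1) and for all $1\le n\le N$,*
$$\inf_{\tilde f}\sup_{f_0\in C^s(M)}\mathbb E\|\tilde f-f_0\|_N^2\ge c\Big[n^{-2s/(2s+d)}+(r^2/k)^{s\wedge1}\Big].$$
*The infimum is over all functions of $(A,\mathcal I,Y)$, including those that use $\mathcal X,P,K,\alpha$ and $r$.*

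Some remarks:

- Knowing the geometry and the link does not improve the rate.
- The optimal bandwidth $n^{-1/(2s+d)}$ may be far below or far above $r$. The theorems cover both cases.
- If $\alpha=1$ and $d\le2$, then $r^2/k\le1/N$. In that case hiding the covariates costs nothing, for every admissible $r$ and $s$.
- Some condition on the degree is natural, since a given node is isolated with probability at least $e^{-Ck}$.

**Comparison with Laplacian Smoothing.** The estimator of Green et al. (2021a) cannot resolve distances below $r$. For $s\ge1$ it therefore misses the second term of (3) by a factor of at least order $k$.

**Proposition 1.** *In the setting of Theorem 2, let $n=N$. There is $f_0\in C^s(M)$ such that, for every $t\ge0$, possibly depending on $A$,*
$$\mathbb E\|(I+tL)^{-1}Y-f_0\|_N^2\ge cr^2.$$

**Overview of Analysis.** The usual strategy compares eigenvectors with eigenfunctions of a limiting differential operator. That comparison pays for discretization bias, which can far exceed $r/\sqrt k$. For regression, however, a *smooth* distortion of the coordinates is harmless. We therefore compare the graph with its own average, and prove that the average is smooth without computing it.

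For $t\in(0,1]$, define
$$R_t=(I+tL)^{-1},\qquad (T_tg)(x)=\mathbb E\big[(R_tg)_1\mid X_1=x\big].$$
By exchangeability, $\langle T_tg,g'\rangle_{L^2(P)}=\mathbb E\langle R_tg,g'\rangle_N$. So $T_t$ is a deterministic self-adjoint operator on $L^2(P)$, with $0\le T_t\le I$. Fix $\nu\in(0,1)$ and set
$$\eta^2=\begin{cases}r^2/k,&d\ge3,\\ r^2/k+N^{-1+\nu},&d\le2.\end{cases}$$
The next two lemmas assume (P1), (P2), (K1) and (R1), with $c_0$ small and $C_0$ large depending on $j$ and $\nu$.

**Lemma 1.** *For each integer $j\ge0$, $T_t$ is bounded on $H^j$. Uniformly in $t\in(0,1]$ and $\omega\in\mathbb R$,*
$$\|e^{\mathrm i\omega T_t}g\|_{H^j}\le C_j(1+|\omega|)^j\|g\|_{H^j}.$$

**Lemma 2.** *For each $t\in(0,1]$ and $g\in C^1(\mathcal X)$,*
$$\mathbb E\|R_tg-T_tg\|_N^2\le C_t\,\eta^2\|g\|_{C^1}^2 .$$

Lemma 1 rests on two observations. First, moving all latent points along a $P$-preserving vector field leaves their law unchanged. This turns derivatives of $T_tg$ into derivatives with respect to edge probabilities. Second, the expected resolvent is very close to a low-degree polynomial in those probabilities, so Markov's inequality for polynomials bounds its derivatives. The argument is related to the commutator criterion of Beals (1977), the study of averaged Green's functions by Bourgain (2018), and the polynomial method of Chen et al. (2024).

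Lemma 2 combines the Efron–Stein inequality with elliptic regularity, following a standard plan in stochastic homogenization (Gloria and Otto, 2011). We prove the regularity by the compactness method of Avellaneda and Lin (1987). See Armstrong and Venkatraman (2023) for regularity on Poisson point clouds.

## 5 Manifold Adaptivity

The estimator adapts to the unknown geometry because the eigenmap and the latent positions are, up to error $\eta$, smooth functions of one another.

**Theorem 3.** *Assume (P1), (P2), (K1). There is $J_0=J_0(\mathcal X,P,K)$ such that, for $J\ge J_0$, $m\ge1$ and $\nu\in(0,1)$, there are constants $c_0,C_0,C$ for which the following holds under (R1). There are an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le1/N$ and a random variable $\Delta$ with $\mathbb E\Delta^2\le C\eta^2$, both determined by the positions and the graph. On $\mathcal G$ there exist maps $\Psi:\mathcal X\to[0,1]^J$ and $\Gamma:\mathbb R^J\to\mathbb R^D$, of $C^m$ norm at most $C$, such that*
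$$\frac1N\sum_{i=1}^N\Big(|Z_i-\Psi(X_i)|^2+|X_i-\Gamma(Z_i)|^2\Big)\le\Delta^2 .$$

The maps are random, and the estimator never uses them. The map $\Psi$ shows that the $Z_i$ lie near a $d$-dimensional set, which controls variance. The map $\Gamma$ shows that $f_0(X_i)$ is nearly a $C^s$ function of $Z_i$, which controls bias. No assumption on eigenvalue gaps is needed.

## 6 Discussion

Replacing the covariates by a graph costs one extra term, $(r^2/k)^{s\wedge1}$. This is the error of locating a single node from its own edges when all other positions are known. Learning the manifold, the density and the link adds nothing to the rate.

Two questions remain especially natural. For links with a jump, such as the indicator of a ball, the proof of the lower bound does not apply, and we expect a smaller second term. For bounded degrees, the rate should also contain a contribution from small components.

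## A Preliminaries

Let $B(y,\rho)=\{x\in\mathcal X:|x-y|\le\rho\}$. Its volume is of order $\rho^d$ for $\rho\le\operatorname{diam}\mathcal X$. For a symmetric array $a$, define $L_a$ like $L$, with $a$ in place of $A$. Put
$$\mathcal E_a(u,u')=\langle L_au,u'\rangle_N,\qquad \mathcal E_a(u)=\mathcal E_a(u,u),\qquad \mathcal E=\mathcal E_A,\qquad b_{ij}=\alpha\mathbf 1\{|X_i-X_j|\le r\}.$$
Edges have length at most $r$ and expected degrees are $O(k)$, so
$$\mathbb E\,\mathcal E(g)\lesssim\|g\|_{C^1}^2.\tag{4}$$

**A regular design.** The construction below follows Burago et al. (2014) and Calder and García Trillos (2022). Fix a small $\delta>0$, to be chosen in Appendix C. The implicit constants in Lemmas 3–5 do not depend on it.

Partition $\mathcal X$ into the Voronoi cells $Q$ of a maximal $(\delta r/4)$-separated set. Each cell has diameter at most $\delta r$, and $P(Q)\gtrsim(\delta r)^d$. Let $P_N$ be the empirical measure, and let $\mathcal G_0$ be the event that $|P_N(Q)/P(Q)-1|\le\delta$ for all $Q$. Since $Nr^d\ge C_0\log N$, Chernoff's bound and a union bound give, for any fixed $\kappa$ and large $C_0$,
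$$\mathbb P(\mathcal G_0^c\mid X_i)\le N^{-\kappa}\quad\text{for every }i.\tag{5}$$

On $\mathcal G_0$, put $\tilde p=p\,P_N(Q)/P(Q)$ on $Q$. Cut $Q$ into pieces of $\tilde p$-mass $1/N$, one for each point in $Q$. This gives a map $\tau:\mathcal X\to\{1,\dots,N\}$ with
$$|\tilde p/p-1|\le\delta,\qquad |X_{\tau(x)}-x|\le\delta r,\qquad\int_{\{\tau=i\}}\tilde p=\frac1N.\tag{6}$$
In particular, $B(y,\rho)$ contains $\asymp N\rho^d$ points for $r\le\rho\le\operatorname{diam}\mathcal X$. For $u\in\mathbb R^N$ write $\tilde u(x)=u_{\tau(x)}$. Then $\|u\|_N^2=\int\tilde u^2\tilde p$, and
$$\mathcal E_w(u,u')=\frac1{2\alpha r^{d+2}}\iint w_{\tau(x)\tau(y)}\,\big(\tilde u(x)-\tilde u(y)\big)\big(\tilde u'(x)-\tilde u'(y)\big)\,\tilde p(x)\tilde p(y)\,dx\,dy.\tag{7}$$

**Lemma 3.** *On $\mathcal G_0$, each $u\in\mathbb R^N$ has a smooth interpolant $\mathsf Iu$ on $\mathcal X$, and the following hold.*

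- *(a) $\|\nabla\mathsf Iu\|_{L^2}^2+r^{-2}\|\mathsf Iu-\tilde u\|_{L^2}^2\lesssim\mathcal E_w(u)$, and $\|\mathsf Iu\|_{L^2}\lesssim r^{-d/2}\|\tilde u\|_{L^1}$.*
- *(b) $\iint_{|x-y|\le3r}(\tilde u(x)-\tilde u(y))^2\lesssim r^{d+2}\mathcal E_w(u)$.*
- *(c) $\mathcal E_b(u)\lesssim\mathcal E_w(u)$, and $(u_i-u_j)^2\lesssim r^2u^\top L_wu$ whenever $|X_i-X_j|\le r$.*

*Proof.* Choose $a\in(0,1)$ such that $K(x,y,z)\ge a$ when $x,y\in\mathcal X$, $|x-y|\le a$ and $|z|\le a$. Take $\delta\le a/4$. By (6) and (7), the bound in (b) holds with $ar/2$ in place of $3r$.

Let $\psi\ge0$ be smooth and supported in $\{|z|\le a/2\}$, with $\psi(0)>0$. Set
$$\psi_r(x,y)=\frac{\psi((x-y)/r)}{\int\psi((x-y')/r)\,dy'},\qquad \mathsf Iu(x)=\int\psi_r(x,y)\tilde u(y)\,dy .$$
Then $\psi_r\lesssim r^{-d}$ and $|\nabla_x\psi_r|\lesssim r^{-d-1}$. The functions $\mathsf Iu-\tilde u$ and $\nabla \mathsf Iu$ are the integrals of $\tilde u(y)-\tilde u(x)$ against $\psi_r$ and $\nabla_x\psi_r$. Cauchy–Schwarz gives the first bound in (a). The second follows from $\|\mathsf Iu\|_{L^2}^2\le\|\mathsf Iu\|_{L^\infty}\|\mathsf Iu\|_{L^1}$.

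For smooth $g$, integration along segments in charts gives $\iint_{|x-y|\le3r}(g(x)-g(y))^2\lesssim r^{d+2}\|\nabla g\|_{L^2}^2$. Writing $\tilde u=\mathsf Iu+(\tilde u-\mathsf Iu)$ proves (b).

By (b) and (6),
$$\alpha\sum_{|X_i-X_j|\le2r}(u_i-u_j)^2\lesssim kr^2\,u^\top L_wu.$$
This gives the first bound in (c). For the second, average $(u_i-u_j)^2\le2(u_i-u_l)^2+2(u_l-u_j)^2$ over the $\asymp Nr^d$ points $X_l\in B(X_i,r)$. ∎

**Random edges.** The next lemma is the sparsification argument of Spielman and Srivastava (2011).

**Lemma 4.** *Fix positions in $\mathcal G_0$. Let $A'$ have independent Bernoulli edges with means $\bar w$, where $w\le \bar w\le w+b$. Let $S$ be a fixed symmetric matrix with $SL_wS\preceq I$. Then*
$$\mathbb P\big(\|S(L_{A'}-L_{\bar w})S\|\ge x\big)\le2Ne^{-ck\min(x,x^2)}.$$

*Proof.* For $|X_i-X_j|\le r$, let $U_{ij}=(kr^2)^{-1}S(e_i-e_j)(e_i-e_j)^\top S\succeq0$. By Lemma 3(c), $\|U_{ij}\|\lesssim1/k$ and $\|\sum \bar w_{ij}U_{ij}\|\lesssim1$. So the summands of $\sum(A'_{ij}-\bar w_{ij})U_{ij}$ have norm $O(1/k)$, and their total variance has norm $O(1/k)$. Apply the matrix Bernstein inequality. ∎

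By Lemma 3(a), the kernel of $L_w$ consists of the constants. Define
$$\mathcal G=\mathcal G_0\cap\{(1-\delta)L_w\preceq L\preceq(1+\delta)L_w\}.$$
Take $S$ to be the square root of the pseudoinverse of $L_w$. Lemma 4 and (5) then give $\mathbb P(\mathcal G^c)\le N^{-2}$ for large $C_0$. On $\mathcal G$, all degrees are $O(k)$, $\|L\|\lesssim r^{-2}$, and Lemma 3 holds with $\mathcal E$ in place of $\mathcal E_w$.

**Low frequencies.** Let $\phi_1,\phi_2,\dots$ be orthonormal Laplace–Beltrami eigenfunctions, with eigenvalues $\mu_1\le\mu_2\le\cdots$. Let $\Pi_\Lambda$ project onto the eigenvectors of $L$ with eigenvalue at most $\Lambda$.

**Lemma 5.** *Fix $\Lambda$ and $J$. There are constants $m_\Lambda$ and $\Lambda_J\ge1$ such that, for small $c_0$, the following hold on $\mathcal G$.*

- *(a) Each $u$ in the range of $\Pi_\Lambda$ equals $\Pi_\Lambda\phi$ for some $\phi\in\operatorname{span}(\phi_1,\dots,\phi_{m_\Lambda})$ with $\|\phi\|_{L^2}\lesssim\|u\|_N$. In particular, $\operatorname{rank}\Pi_\Lambda\le m_\Lambda$.*
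- *(b) $\lambda_2\gtrsim1$ and $\lambda_J\le\Lambda_J$.*

*Proof.* (a) Let $\phi$ be the projection of $\mathsf Iu$ onto the first $m$ eigenfunctions. Since $\mathcal E(u)\le\Lambda\|u\|_N^2$, Lemma 3(a) gives $\|\phi\|_{L^2}\lesssim\|u\|_N$ for small $r$. Together with (6), it also gives
$$\|u-\phi\|_N\lesssim\big(\sqrt{\Lambda/\mu_{m+1}}+r\sqrt\Lambda+C_mr\big)\|u\|_N ,$$
where $C_m$ bounds the Lipschitz constants of unit vectors in the span. Choose $m$ large and then $c_0$ small, so that $\|u-\phi\|_N\le\frac12\|u\|_N$. Then $u-\Pi_\Lambda\phi$ lies in the range of $\Pi_\Lambda$ and has at most half the norm of $u$. Iterate and sum the geometric series.

(b) Lemma 3(a) and the Poincaré inequality give $\min_c\|u-c\|_N^2\lesssim\mathcal E(u)$. For $\lambda_J$, apply the min–max principle to the span of $J$ fixed Lipschitz bumps with disjoint supports. ∎

## B Graph-dependent error bounds

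In this section we condition on the positions and the graph. Only $\mathcal I$ and the noise are random.

**Lemma 6.** *For $f_0\in C^s(M)$, the conditional risk of $\hat f$ is $O(1)$. Moreover, let $\Psi:\mathcal X\to[0,1]^J$ be Lipschitz and let $F$ be $C^s$ on $\mathbb R^J$, both with norm $O(1)$. Then the conditional risk is at most a constant times*
$$n^{-2s/(2s+d)}+\frac1N\sum_i|Z_i-\Psi(X_i)|^{2(s\wedge1)}+\frac1N\sum_i\big(f_0(X_i)-F(Z_i)\big)^2 .$$

*Proof.* We first show that the conditional risk is at most
$$2\min_{g\in\mathcal S}\|g-f_0\|_N^2+(2M^2+1)\frac{\dim\mathcal S}{n}.\tag{8}$$
For the average over labeled nodes, this is the usual least squares bound, averaged over $\mathcal I$.

For a uniformly chosen unlabeled node $i$, the set $\mathcal I'=\mathcal I\cup\{i\}$ is a uniform $(n+1)$-subset, and $i$ is uniform in $\mathcal I'$. The projection $H=H^{(i)}$ depends only on $\mathcal I'$, and
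$$\hat f_i-f_0(X_i)=(Hf_0-f_0)_i-H_{ii}f_0(X_i)+\sum_{j\ne i}H_{ij}\varepsilon_j .$$
Square this, take expectations over the noise, and average over $i\in\mathcal I'$ and then over $\mathcal I'$. Since $\sum_{i,j}H_{ij}^2\le\dim\mathcal S$, we obtain (8).

We have $\dim\mathcal S/n\lesssim\mathcal C(\hat{\mathcal P})\le2$, by comparison with the trivial partition. Taking $g=0$ proves the first claim. Taking $g$ to be the Taylor polynomial of $F$ on each cube bounds (8) by a constant times
$$\mathcal C(\hat{\mathcal P})+\frac1N\sum_i(f_0(X_i)-F(Z_i))^2 .$$

It remains to exhibit one good partition. Put $h=n^{-1/(2s+d)}$. Starting from the unit cube, split every cube whose side $\ell$ exceeds $h$ and whose distance to $\Psi(\mathcal X)$ is at most $\ell$. The set $\Psi(\mathcal X)$ is covered by $O(\ell^{-d})$ balls of radius $\ell$. So $O(\ell^{-d})$ cubes of side $\ell$ are split, and the final partition has $O(h^{-d})$ cubes.

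The cube containing $Z_i$ has side at most $\max\{h,|Z_i-\Psi(X_i)|\}$, and at most 1. Hence
$$\mathcal C(\hat{\mathcal P})\lesssim h^{2s}+\frac{h^{-d}}n+\frac1N\sum_i|Z_i-\Psi(X_i)|^{2(s\wedge1)}.\qquad∎$$

## C Local regularity on the graph

Put $\gamma=2$ if $d\ge3$, and $\gamma=d(1-\nu/4)$ if $d\le2$. In both cases $\gamma\le2$ and $\gamma<d$. For $z\in\mathbb R^N$ and $y\in\mathcal X$, define
$$\|z\|_L=\|z\|_N+\|Lz\|_N,\qquad \operatorname{osc}_z(\rho)^2=\min_{c}\frac1N\sum_{X_i\in B(y,\rho)}(z_i-c)^2 .$$
Let $\bar z_\rho$ be the minimizing constant.

**Lemma 7.** *For a suitable $\delta>0$, on $\mathcal G$ and for all $y$, $z$ and $\rho\ge r$,*
$$\operatorname{osc}_z(\rho)\lesssim\rho^{1+\gamma/2}\|z\|_L,\qquad|\bar z_\rho|\lesssim r^{(\gamma-d)/2}\|z\|_L .$$

*Proof.* We claim that there are $\theta\in(0,1/16)$ and $\delta>0$ such that, on $\mathcal G$ and for $r/\delta\le\rho\le\delta$,
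$$\operatorname{osc}_z(\theta\rho)\le\tfrac12\theta^{1+\gamma/2}\operatorname{osc}_z(\rho)+\delta^{-1}\rho^2\|Lz\|_N.\tag{9}$$

Grant (9). Let $\rho_j=\theta^j\delta$ and $a_j=\rho_j^{-1-\gamma/2}\operatorname{osc}_z(\rho_j)$. Since $\gamma\le2$, we have $a_{j+1}\le a_j/2+C\|Lz\|_N$ while $\rho_j\ge r/\delta$. Also $a_0\lesssim\|z\|_N$. Monotonicity of $\operatorname{osc}_z$ in $\rho$ now gives the first bound for all $\rho\ge r$. Next,
$$|\bar z_\rho-\bar z_{2\rho}|\lesssim\rho^{-d/2}\operatorname{osc}_z(2\rho)\lesssim\rho\,r^{(\gamma-d)/2}\|z\|_L .$$
Summing over dyadic radii up to $\operatorname{diam}\mathcal X$ gives the second bound.

To prove (9), fix $\theta$ and suppose that no $\delta$ works. We obtain a sequence of counterexamples with $\delta\to0$, and hence $\rho\to0$ and $\epsilon:=r/\rho\to0$. We suppress the index. Subtract a constant from $z$ and rescale, so that $\bar z_\rho=0$ and $\operatorname{osc}_z(\rho)=\rho^{d/2}$. Then
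$$\|Lz\|_N\le\delta\rho^{d/2-2},\qquad \operatorname{osc}_z(\theta\rho)>\tfrac12\theta^{1+\gamma/2}\rho^{d/2}.\tag{10}$$

*Step 1: compactness.* Let $0\le\zeta\le1$ be $(4/\rho)$-Lipschitz, equal to 1 on $B(y,\rho/2)$ and to 0 outside $B(y,3\rho/4)$. Put $u=\zeta z$. Expanding the squares gives
$$\mathcal E(u)=\langle Lz,\zeta^2z\rangle_N+\frac1{Nkr^2}\sum_{i<j}A_{ij}z_iz_j(\zeta_i-\zeta_j)^2\lesssim\rho^{d-2},$$
where the bound uses (10) and the degree bound.

Use normal coordinates $x(\xi)=\exp_y(\rho O\xi)$ for $|\xi|<1$, where $O:\mathbb R^d\to T_y\mathcal X$ is an isometry. Put $U=\tilde u\circ x$. By Lemma 3(a), $U$ is within $O(\epsilon)$ in $L^2$ of a function bounded in $H^1$ of the unit ball. By Rellich's theorem we may pass to a subsequence with $y\to y_*$, $O\to O_*$ and $U\to U_*$ in $L^2$. Here $\|U_*\|_{L^2}\lesssim1$.

*Step 2: the limit equation.* Let $\varphi$ be smooth with compact support in $\{|\xi|<1/4\}$, and regard it also as a function on $\mathcal X$. Since $\zeta=1$ near its support,
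$$\mathcal E(u,\varphi)=\langle Lz,\varphi\rangle_N=o(\rho^{d-2}).$$
Also $\mathcal E_w(\varphi)\lesssim\rho^{d-2}$. On $\mathcal G$ we have $|(\mathcal E-\mathcal E_w)(u,\varphi)|\le\delta\,\mathcal E_w(u)^{1/2}\mathcal E_w(\varphi)^{1/2}$. Hence $\mathcal E_w(u,\varphi)=o(\rho^{d-2})$.

Put $K_*(\xi)=K(y_*,y_*,O_*\xi)$, which is an even function. In formula (7) for $\mathcal E_w(u,\varphi)$, with integration variables $x=x(\xi)$ and $x'=x(\xi')$, make the following replacements:

- $w_{\tau(x)\tau(x')}/\alpha$ by $K_*((\xi-\xi')/\epsilon)$;
- $\tilde\varphi$ by $\varphi$;
- $\tilde p$ by $p(y_*)$;
- the volume element by $\rho^d\,d\xi$.

Both integrands vanish unless $|x-x'|\le2r$ and $x,x'\in B(y,\rho/2)$. On that set, by (6), the factor multiplying $\tilde u(x)-\tilde u(x')$ changes by $o(\epsilon)$, uniformly. By Cauchy–Schwarz and Lemma 3(b), the total change is at most
$$r^{-d-2}\,o(\epsilon)\,(r^{d+2}\rho^{d-2})^{1/2}(r^d\rho^d)^{1/2}=o(\rho^{d-2}).$$
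Using the evenness of $K_*$, we conclude that
$$\int U(\xi)\;\epsilon^{-2}\!\int K_*(\xi')\big(\varphi(\xi)-\varphi(\xi+\epsilon\xi')\big)\,d\xi'\,d\xi\longrightarrow0 .$$
Taylor's formula gives $\int U_*\operatorname{tr}(\Sigma\nabla^2\varphi)=0$, where $\Sigma=\int K_*(\xi)\,\xi\xi^\top d\xi$. By (K1), the eigenvalues of $\Sigma$ lie between two positive constants.

*Step 3: conclusion.* Thus $U_*$ is harmonic on $\{|\xi|<1/4\}$ after a bounded linear change of variables. So $|\nabla U_*|\lesssim1$ on $\{|\xi|\le1/8\}$, and
$$\limsup\rho^{-d/2}\operatorname{osc}_z(\theta\rho)\lesssim\|U_*-U_*(0)\|_{L^2(|\xi|\le2\theta)}\lesssim\theta^{1+d/2},$$
with constants independent of $\theta$. Since $\gamma<d$, this contradicts (10) when $\theta$ is small. ∎

The neighbors of a node may form a very sparse subset of a ball. The next lemma controls $z$ on such subsets.

**Lemma 8.** *On $\mathcal G$, for all $y$ and $z$ there is $c\in\mathbb R$ with the following property. For every set $\mathcal J$ of $O(k)$ nodes with positions in $B(y,r)$,*
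$$c^2+\frac1{kr^2}\sum_{i\in\mathcal J}(z_i-c)^2\lesssim N\eta^2\|z\|_L^2 .$$

*Proof.* If $d\ge3$, take $c=\bar z_r$. By Lemma 7, the sum is at most $N\operatorname{osc}_z(r)^2\lesssim Nr^4\|z\|_L^2$. Also $c^2\lesssim r^{2-d}\|z\|_L^2$, and $r^{2-d}=\alpha Nr^2/k\le N\eta^2$.

Let $d\le2$. Put $W=I-ar^2L$, where the constant $a$ is small enough that $W\succeq I/2$. Then $W$ is symmetric and stochastic. Lemma 3(a) gives
$$|u|^2\lesssim r^2u^\top Lu+\frac{(\sum_i|u_i|)^2}{Nr^d}.$$
So for each probability vector $u$,
$$|Wu|^2\le u^\top Wu\le(1-c_1)|u|^2+\frac{C}{Nr^d}.$$
Hence $|W^me_i|^2\lesssim(Nr^d)^{-1}$ for $m=\lceil C_1\log N\rceil$, with $C_1$ a large constant.

Write $z=z^{\rm lo}+z^{\rm hi}$, where $z^{\rm lo}=\Pi_{\beta/r^2}z$ and $\beta$ is a small constant. Then $|z^{\rm hi}|^2\lesssim Nr^4\|z\|_L^2$, which is within the required bound. Put $z'=W^{-m}z^{\rm lo}$. For $\beta$ small enough,
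$$\|z'\|_L\le(1-a\beta)^{-m}\|z\|_L\le N^{\nu/4}\|z\|_L.$$
Let $\rho=(m+1)r$, and let $c$ be the average of $z'$ over the points in $B(y,\rho)$. Since $r^{-d}\le N$, we have $r^{\gamma-d}\le N^{\nu/4}$. So Lemma 7 gives $c^2\lesssim N^\nu\|z\|_L^2$.

For $i\in\mathcal J$, the probability vector $W^me_i$ is supported on points in $B(y,\rho)$. Therefore
$$(z_i^{\rm lo}-c)^2\le|W^me_i|^2\,N\operatorname{osc}_{z'}(\rho)^2\lesssim r^{-d}\rho^{2+\gamma}N^{\nu/2}\|z\|_L^2\lesssim r^2N^\nu\|z\|_L^2 .$$
Summing over $\mathcal J$ and using $N^\nu\le N\eta^2$ finishes the proof. ∎

## D Fluctuations of the resolvent

**Proof of Lemma 2.** Write $A_{ij}=\mathbf 1\{U_{ij}<w_{ij}\}$ with independent uniform variables $U_{ij}$, $i<j$. Let $u=R_tg$. Let $u^{(j)}$ be the corresponding vector for the graph with node $j$ deleted, keeping the factor $kr^2$.

Given $X_1$, the blocks $(X_j,(U_{ij})_{i<j})$, $j\ge2$, are independent, and $u^{(j)}$ does not depend on block $j$. The Efron–Stein inequality and exchangeability give
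$$\mathbb E\|R_tg-T_tg\|_N^2=\mathbb E\operatorname{Var}(u_1\mid X_1)\le(N-1)\,\mathbb E(u_1-u_1^{(N)})^2=\mathbb E|e|^2,$$
where $e=(u_i-u_i^{(N)})_{i<N}$.

Let $L'$ be the Laplacian with node $N$ deleted. The equations for $u$ and $u^{(N)}$ give
$$\big((I+tL')e\big)_i=-\frac t{kr^2}A_{iN}(u_i-u_N),\qquad u_N-g(X_N)=\frac t{kr^2}\sum_iA_{iN}(u_i-u_N).$$
Put $z=(I+tL')^{-1}e$. For any $c\in\mathbb R$, it follows that
$$|e|^2=-\frac t{kr^2}\sum_iA_{iN}(u_i-u_N)(z_i-c)-c\,\big(u_N-g(X_N)\big).\tag{11}$$

The reduced graph follows model (1) with $N-1$ nodes, and $L'$ is its Laplacian multiplied by $(N-1)/N$. Let $\mathcal G'$ be its good event. On $\mathcal G\cap\mathcal G'$, apply Lemma 8 to the reduced graph, with $y=X_N$ and $\mathcal J$ the set of neighbors of $N$. Note that $\sqrt N\|z\|_{L'}\lesssim|e|/t$. Cauchy–Schwarz in (11) then gives
$$|e|^2\lesssim\eta^2\Big[\frac1{kr^2}\sum_iA_{iN}(u_i-u_N)^2+t^{-2}\big(u_N-g(X_N)\big)^2\Big].$$
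By exchangeability, the bracket has expectation $2\,\mathbb E\mathcal E(u)+t^{-2}\mathbb E\|u-g\|_N^2$. By the spectral theorem, $\mathcal E(u)\le\mathcal E(g)$ and $\|u-g\|_N^2\le t\,\mathcal E(g)$. Now apply (4).

The complement of $\mathcal G\cap\mathcal G'$ has probability $O(N^{-2})$, and $|e|^2\le4N\|g\|_\infty^2$ always. Since $\eta^2\ge1/N$, its contribution is within the stated bound. ∎

## E Smoothness of the averaged resolvent

For an array $\bar w$ of edge probabilities, let $G(\bar w)=\mathbb E(I+tL_{A'})^{-1}$, where $A'$ has independent edges with means $\bar w$. This matrix is affine in each entry of $\bar w$ and has norm at most 1.

**Lemma 9.** *Fix $\ell\ge1$ and take $C_0$ large. For positions in $\mathcal G_0$, and symmetric arrays with $|w^1|,\dots,|w^\ell|\le b$ entrywise,*
$$\big\|\partial^\ell G(w)[w^1,\dots,w^\ell]\big\|\le C_\ell,$$
*uniformly in $t\in(0,1]$. For arbitrary positions, the bound $C_\ell N^{2\ell}$ holds.*

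*Proof.* Each partial derivative of order $\ell$ is an $\ell$-fold difference of values of $G$, so it has norm at most $2^\ell$. This gives the last claim.

For the first claim, split each direction into its positive and negative parts, and polarize. It then suffices to bound the $\ell$th derivative at $0$ of $\sigma\mapsto G(w+\sigma w')$, where $0\le w'\le b$. Let $A'$ have means $w+\sigma w'$ with $\sigma\in[0,\sigma_0]$ and $\sigma_0\le1/2$. Put
$$\bar R=(I+tL_w)^{-1},\qquad S=(t\bar R)^{1/2},\qquad\Xi=S(L_{A'}-L_w)S.$$
By Lemma 3(c), $\|\mathbb E\Xi\|\lesssim\sigma$. Fix $\sigma_0$ so that $\|\mathbb E\Xi\|\le1/4$. Lemma 4 then gives $\mathbb P(\|\Xi\|\ge x)\le2Ne^{-ckx}$ for $x\ge1/2$. Consequently, for $j\le ck/4$,
$$\mathbb E(2\|\Xi\|)^j\le1+\sum_{i\ge1}(i+1)^j\,2Ne^{-cki/2}\le2.\tag{12}$$

Let $q=\lceil(4\ell+1)\log_2N\rceil$, which is at most $ck/4$ for large $C_0$. We have the exact identity
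$$(I+tL_{A'})^{-1}=\sum_{j<q}\bar R^{1/2}(-\Xi)^j\bar R^{1/2}+\bar R^{1/2}(-\Xi)^q\bar R^{-1/2}(I+tL_{A'})^{-1}.$$
Take expectations. The entries of $\Xi^j$ are polynomials of degree at most $j$ in independent Bernoulli variables whose means are affine in $\sigma$. So the $j$th term becomes a polynomial of degree at most $j$ in $\sigma$. By (12), its norm on $[0,\sigma_0]$ is at most $2^{1-j}$.

The last term becomes a polynomial of degree at most $N^2$. Its norm is $O(N2^{-q})$, because $\|\bar R^{-1/2}\|\lesssim1/r\le N$. Markov's inequality for polynomials bounds the $\ell$th derivative at 0 by a constant times
$$\sum_jj^{2\ell}2^{-j}+N^{4\ell+1}2^{-q}\lesssim1.\qquad∎$$

**Proof of Lemma 1.**

*Step 1: vector fields.* There are finitely many smooth vector fields $V$ on $\mathcal X$ that span every tangent space and satisfy $\int Vg\,dP=0$ for all smooth $g$. For $d=1$, take $p^{-1}$ times the arc-length derivative. For $d\ge2$, work in a chart where $dP=\varrho\,d\xi$, and take
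$$V=\varrho^{-1}(\partial_b\psi\,\partial_a-\partial_a\psi\,\partial_b),\qquad a\neq b.$$
Here $\psi$ has compact support and equals $\xi_b$ near a given point. By compactness, finitely many of these fields suffice.

Write $V_\beta$ for the product of these fields along a word $\beta$. Since they span, $\|g\|_{H^j}\asymp\sum_{|\beta|\le j}\|V_\beta g\|_{L^2(P)}$.

*Step 2: commutators.* Let $\mathsf M$ be a smooth $N\times N$ matrix function of $(X_1,\dots,X_N)$. Define an operator $[\mathsf M]$ on $L^2(P)$ by
$$\langle[\mathsf M]g,g'\rangle_{L^2(P)}=\mathbb E\langle\mathsf Mg,g'\rangle_N .$$
It maps smooth functions to smooth functions, and $\|[\mathsf M]g\|_{L^2(P)}^2\le\mathbb E\|\mathsf Mg\|_N^2$. Also $T_t=[G(w)]$.

Let $\mathcal V$ be the vector field on $\mathcal X^N$ that applies $V$ to all $N$ points at once. Then $\mathbb E\,\mathcal V\langle\mathsf Mg,g'\rangle_N=0$. The product rule and the antisymmetry of $V$ in $L^2(P)$ give
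$$V[\mathsf M]=[\mathsf M]V+[\mathcal V\mathsf M].\tag{13}$$

Extend $V$ to a smooth compactly supported field on $\mathbb R^D$. With $z=(x-y)/r$,
$$\frac{V(x)-V(y)}r=\Big(\int_0^1\nabla V(y+\sigma(x-y))\,d\sigma\Big)z .$$
By induction, $\mathcal V_\beta w_{ij}=\alpha K_\beta(X_i,X_j,(X_i-X_j)/r)$. Here $K_\beta$ is smooth, does not depend on $r$, and vanishes for $|z|\ge1$. Hence $|\mathcal V_\beta w|\le C_\beta b$ entrywise.

By the chain rule and Lemma 9, $\|\mathcal V_\beta G(w)\|$ is $O(1)$ on $\mathcal G_0$ and $O(N^{2|\beta|})$ everywhere. By (5), $\mathbb E[\mathbf 1_{\mathcal G_0^c}\|g\|_N^2]\le N^{-\kappa}\|g\|_{L^2(P)}^2$. Taking $\kappa\ge4j$, all the operators $[\mathcal V_\beta G(w)]$ with $|\beta|\le j$ have norm $O(1)$ on $L^2(P)$. Iterating (13) yields
$$\|(V_\beta T_t-T_tV_\beta)g\|_{L^2(P)}\lesssim\|g\|_{H^{|\beta|-1}},\qquad1\le|\beta|\le j.\tag{14}$$
In particular, $T_t$ is bounded on $H^j$.

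*Step 3: the unitary group.* The path $g_\omega=e^{\mathrm i\omega T_t}g$ is therefore differentiable in $H^j$, and
$$\partial_\omega V_\beta g_\omega=\mathrm iT_tV_\beta g_\omega+\mathrm i(V_\beta T_t-T_tV_\beta)g_\omega .$$
Since $T_t$ is self-adjoint, (14) gives
$$\|g_\omega\|_{H^j}\lesssim\|g\|_{H^j}+\int_{-|\omega|}^{|\omega|}\|g_\sigma\|_{H^{j-1}}\,d\sigma .$$
Induction on $j$ completes the proof. ∎

## F Proofs of main results

**Proof of Theorem 3.** Fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$, equal to 0 on $(-\infty,1/4]$ and to 1 on $[1/2,1]$. Then $\chi(R_t)=\chi(R_t)\Pi_{3/t}$, and $\chi(R_t)$ is the identity on the range of $\Pi_{1/t}$.

*Step 1: smooth filters.* Write $\chi(x)=\int\hat\chi(\omega)e^{\mathrm i\omega x}d\omega$, where $\hat\chi$ decays rapidly. Lemma 1 gives, uniformly in $t$,
$$\|\chi(T_t)g\|_{H^j}\le C_j\|g\|_{H^j}.\tag{15}$$
With $g_\sigma=e^{\mathrm i\sigma T_t}g$, Duhamel's formula gives the following identity between vectors:
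$$e^{\mathrm i\omega R_t}g-g_\omega=\mathrm i\int_0^\omega e^{\mathrm i(\omega-\sigma)R_t}\big(R_tg_\sigma-T_tg_\sigma\big)\,d\sigma .$$
The matrix exponential is unitary. Take $j>d/2+1$, so that $H^j\subset C^1$. Lemmas 1 and 2 and Minkowski's inequality then give
$$\mathbb E\|\chi(R_t)g-\chi(T_t)g\|_N^2\le C_t\,\eta^2\|g\|_{H^j}^2.\tag{16}$$

*Step 2: positions from eigenvectors.* Let $\iota:\mathcal X\to\mathbb R^D$ be the inclusion, and let $\Phi=\chi(T_t)\iota$, coordinatewise. On $[0,1]$ we have $(1-\chi(x))^2\le2(1-x)$. By (4),
$$\|\Phi-\iota\|_{L^2(P)}^2\le2\,\mathbb E\langle(I-R_t)\iota,\iota\rangle_N\lesssim t.$$
Interpolating between this and (15) at order $2j$ gives $\|\Phi-\iota\|_{C^1}\lesssim t^{1/4}$.

Let $\pi$ be the nearest-point projection onto $\mathcal X$. Fix $t=t_1$ so small that $\pi\circ\Phi$ is a diffeomorphism of $\mathcal X$ whose differential is close to the identity. This choice depends only on $(\mathcal X,P,K)$. By (15), $\Phi$ and $(\pi\circ\Phi)^{-1}$ have bounded $C^m$ norms. Multiplying $(\pi\circ\Phi)^{-1}\circ\pi$ by a cutoff gives a map $\Gamma_0:\mathbb R^D\to\mathbb R^D$ of bounded $C^m$ norm, with $\Gamma_0\circ\Phi=\iota$.

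Put $J_0=m_{3/t_1}$, as in Lemma 5(a). For $J\ge J_0$, on $\mathcal G$, each coordinate of $\chi(R_{t_1})\iota$ lies in $\operatorname{span}(v_1,\dots,v_J)$. So $(\chi(R_{t_1})\iota)_i=\mathsf Bv(i)$ for a $D\times J$ matrix $\mathsf B$. Its Frobenius norm is at most $\|\iota\|_N\lesssim1$. The map $\Gamma_1=\Gamma_0\circ\mathsf B$ has bounded $C^m$ norm, and
$$\frac1N\sum_i|\Gamma_1(v(i))-X_i|^2\lesssim\Delta_1^2:=\|\chi(R_{t_1})\iota-\chi(T_{t_1})\iota\|_N^2 .$$

*Step 3: eigenvectors from positions.* Put $t_2=1/\Lambda_J$ and $m'=m_{3/t_2}$. Work on $\mathcal G$ and let $a\le J$. By Lemma 5, $v_a$ lies in the range of $\Pi_{1/t_2}$, and $v_a=\Pi_{3/t_2}g_a$ for a linear combination $g_a$ of $\phi_1,\dots,\phi_{m'}$ with bounded coefficients. Hence $v_a=\chi(R_{t_2})g_a$.

Define $\Psi_1=(\chi(T_{t_2})g_a)_{a\le J}$. By (15), it has bounded $C^m$ norm. Since the coefficients are bounded,
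$$\frac1N\sum_i|v(i)-\Psi_1(X_i)|^2\lesssim\Delta_2^2:=\sum_{l\le m'}\|\chi(R_{t_2})\phi_l-\chi(T_{t_2})\phi_l\|_N^2 .$$
By (16), $\mathbb E(\Delta_1^2+\Delta_2^2)\lesssim\eta^2$.

*Step 4: passing to the cube.* Let $C_1$ be a deterministic bound on $|\Psi_1|$. Multiply $\Gamma_1$ by a fixed compactly supported cutoff equal to 1 on $\{|v|\le C_1+1\}$, and call the result $\Gamma_2$. This changes $\Gamma_1(v(i))$ by $O(1)$, and only when $|v(i)-\Psi_1(X_i)|\ge1$.

Now take $\Psi=\Theta\circ\Psi_1$, take $\Gamma=\Gamma_2\circ\Theta^{-1}$ extended by zero, and put $\Delta^2=C(\Delta_1^2+\Delta_2^2)$. The map $\Theta$ is Lipschitz, and its inverse is smooth on compact subsets of the open cube. So these choices have the required properties. ∎

**Proof of Theorem 1.** Apply Theorem 3 with $m=\lceil s\rceil$. On $\mathcal G$, the function $F=f_0\circ\Gamma$ has bounded $C^s$ norm, and
$$|f_0(X_i)-F(Z_i)|\lesssim|X_i-\Gamma(Z_i)|^{s\wedge1}.$$
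By Lemma 6 and Jensen's inequality, the conditional risk is $O(n^{-2s/(2s+d)}+\Delta^{2(s\wedge1)})$ on $\mathcal G$, and $O(1)$ otherwise. Hence
$$\mathbb E\|\hat f-f_0\|_N^2\lesssim n^{-2s/(2s+d)}+\eta^{2(s\wedge1)}+\frac1N .$$
This proves the theorem for $d\ge3$. For $d\le2$, choose $\nu$ so that $(s\wedge1)(1-\nu)\ge2s/(2s+d)$, which is possible because $2s+d>2$. Since $N\ge n$, the extra term in $\eta$ is then absorbed. ∎

**Proof of Theorem 2.** We bound the risk at a fixed node $i$. We condition on $\mathcal I$ and reveal all positions $X_j$ with $j\ne i$. Below, $c$ is a small constant.

*The first term.* Put $h=n^{-1/(2s+d)}$, and let $y_1,y_2,\dots$ be a maximal $3h$-separated subset of $\mathcal X$. Let $\psi$ be a smooth bump supported in the unit ball, equal to 1 on the ball of radius $1/2$. With independent random signs $\sigma_a$, take
$$f_0=ch^s\sum_a\sigma_a\,\psi((\cdot-y_a)/h)\in C^s(M).$$
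With probability bounded below, $X_i\in B(y_a,h/2)$ for some $a$. Condition on such an $X_i$ and on the other signs. The Kullback–Leibler divergence between the two laws of the data is $O(c^2h^{2s}(1+nh^d))=O(c^2)$. The two values of $f_0(X_i)$ differ by $2ch^s$. Le Cam's two-point bound gives Bayes risk $\gtrsim h^{2s}$.

*The second term.* Some coordinate, say $x^{(1)}$, is nonconstant on $\mathcal X$. Choose a chart $\xi\mapsto x(\xi)$ on a cube in which $x^{(1)}=\xi_1$. Put $\ell=cr/\sqrt k$. If $s\ge1$, take $f_0=cx^{(1)}$ near $\mathcal X$. If $s<1$, take $f_0=c\ell^s\sin(\pi x^{(1)}/\ell)$. In both cases we can arrange $f_0\in C^s(M)$.

Given $X_i=x$, the data depend on $x$ only through the independent pairs $(X_j,A_{ij})$, $j\ne i$, and possibly $Y_i$. Compare $x=x(\xi)$ with $x'=x(\xi+\ell e_1)$.

A nonnegative function with bounded second derivatives has a Lipschitz square root. So $x\mapsto K(x,y,(x-y)/r)^{1/2}$ is $O(1/r)$-Lipschitz. For $a,a'\le1/2$, the squared Hellinger distance between Bernoulli$(a)$ and Bernoulli$(a')$ is $O((\sqrt a-\sqrt{a'})^2)$. Only points $X_j$ within $2r$ of $x$ contribute. Hence the squared Hellinger distance between the two laws of the data is at most a constant times
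$$Nr^d\cdot\alpha\,\frac{\ell^2}{r^2}+(f_0(x)-f_0(x'))^2\lesssim c^2 .$$
By Le Cam's bound, the conditional risks at $x$ and $x'$ have sum $\gtrsim(f_0(x)-f_0(x'))^2$. Integrate over $\xi$ in a fixed smaller cube, where the density of $X_i$ is bounded below. The result is $\gtrsim\ell^{2(s\wedge1)}$.

Averaging each bound over $i$ and taking the larger one proves the theorem. ∎

**Proof of Proposition 1.** Take $f_0=cx^{(1)}$ near $\mathcal X$, as above. On $\mathcal G$, its empirical variance is bounded below by (6). Also $\lambda_2\gtrsim1$ and $\|L\|\lesssim r^{-2}$. So the conditional squared bias is $\gtrsim t^2\wedge1$, and the conditional variance is at least $(1+Ct/r^2)^{-2}$. The first is $\gtrsim r^2$ when $t\ge r$, and the second is $\gtrsim r^2$ when $t\le r$. ∎

## G Concentration and polynomial inequalities

The proofs use the following standard results.

- *Chernoff's bound.* If $S$ is binomial and $0<\delta<1$, then $\mathbb P(|S-\mathbb ES|\ge\delta\,\mathbb ES)\le2e^{-\delta^2\mathbb ES/3}$.

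- *Matrix Bernstein inequality* (Tropp, 2012). Let $U_l$ be independent, centered, symmetric $N\times N$ matrices with $\|U_l\|\le a$ and $\|\sum\mathbb EU_l^2\|\le v$. Then $\mathbb P(\|\sum U_l\|\ge x)\le2N\exp\big(-x^2/(2v+2ax/3)\big)$.

- *Efron–Stein inequality* (Boucheron et al., 2013, Theorem 3.1). Let $S$ be a square-integrable function of independent blocks, and let $S_j$ be any square-integrable function of the blocks other than the $j$th. Then $\operatorname{Var}S\le\sum_j\mathbb E(S-S_j)^2$.

- *Markov's inequality for polynomials.* If $q$ has degree at most $j$, then $\sup_{[0,\sigma_0]}|q^{(\ell)}|\le(2j^2/\sigma_0)^\ell\sup_{[0,\sigma_0]}|q|$. Pairing with unit vectors gives the same bound for matrix polynomials in operator norm.
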